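\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[defi]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Fractional truncated Laplacians]{Fractional truncated Laplacians:\\ a short proof of the Liouville theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Birindelli, Galise and Topp found the exact range of $p$ for which $\I u+u^p=0$ has nontrivial nonnegative entire supersolutions, $\I$ being one of the fractional truncated Laplacians $\I_k^+$, $\I_N^-$. We give a short, self-contained proof, which includes their representation formula and fundamental solutions. Nonexistence follows by touching the supersolution from below twice, with a power and with a Gaussian. The argument is the same for both operators and for all exponents up to and including the critical one.
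\end{abstract}

\maketitle

\section{Introduction}

For many elliptic operators, the decay of the fundamental solution decides which semilinear inequalities have positive entire solutions. When the operator is very degenerate few tools are available to prove this, and the critical exponent tends to take most of the effort. We show here that, for the fractional truncated Laplacians, little more than the definition of supersolution is needed.

Let $s\in(0,1)$ and $1\leq k\leq N$. For a unit vector $\xi\in\R^N$ set
\begin{equation}\label{linear}
\I_\xi u(x)=\int_0^{+\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau .
\end{equation}
We omit the customary normalizing constant, which a dilation of $x$ absorbs. The operators, introduced by Birindelli-Galise-Topp \cite{BGT}, are
$$
\I_k^+u(x)=\sup\sum_{i=1}^k\I_{\xi_i}u(x),\qquad \I_k^-u(x)=\inf\sum_{i=1}^k\I_{\xi_i}u(x),
$$
where $\{\xi_i\}_{i=1}^k$ runs over the orthonormal $k$-frames of $\R^N$. We write $\I$ for either of the following:
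\begin{itemize}
\item[(A)] $\I=\I_k^+$, with $k\geq2$, or with $k=1$ and $s<\frac12$;
\item[(B)] $\I=\I_N^-$, with $k=N\geq2$.
\end{itemize}
By means of a representation formula for radial functions, it is shown in \cite{BGT} that $\I$ has a fundamental solution $|x|^{-\gamma}$, $\gamma>0$, and that
\begin{equation}\label{eq}
\I u+u^p=0\quad\text{in }\R^N
\end{equation}
has nontrivial nonnegative supersolutions exactly when $p>1+\frac{2s}{\gamma}$. This is the content of \cite[Theorems 4.2 and 4.10]{BGT}, and it is Theorem \ref{main} below.

\medskip

The nonexistence proof in \cite{BGT} follows the scheme of Cutr\`i-Leoni \cite{CL} and Felmer-Quaas \cite{FQ}. It uses the comparison principle, a strong minimum principle, lower bounds and a doubling inequality for $\min_{\overline B_r}u$, a cut-off estimate and, at the critical exponent, a logarithmic barrier. The barriers are built separately for (A) and (B). We know of no other proof for these operators. Galise-Ishii \cite{GI}, in their work on the half-space, give a proof of the doubling inequality common to both cases. They also point out that the Harnack-type estimates behind the method of Armstrong-Sirakov \cite{AS} are not available here. For the fractional Laplacian a sharp criterion for general nonlinearities has recently been obtained by Jleli-Samet \cite{JS}, through linear potential theory.

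\medskip

Our proof has two steps. The first shows that a nontrivial supersolution with $p\leq 1+\frac{2s}\gamma$ lies, at infinity, above a power $|x|^{-\beta}$ with $\beta$ slightly \emph{smaller} than $\gamma$. This power fails to be a subsolution of $\I u=0$, but only by a small error. At a contact point the error is beaten by $u^p$ if $u$ is comparable to the power, and by the tail of the kernel otherwise. The second step rules out such a slow decay by touching $u$ with a Gaussian. There is one barrier lemma and no distinction between sublinear, subcritical and critical $p$. The comparison principle, the strong minimum principle, the doubling inequality and the logarithmic barrier are not used.

Several ingredients come from earlier work. For equations in divergence form, the idea that a critical nonlinearity improves the decay exponent is found in Kondratiev-Liskevich-Sobol \cite{KLS} and Kondratiev-Liskevich-Moroz \cite{KLM}, where $u$ is first bounded from below and $u^{p-1}$ is then treated as a Hardy potential. The gain from the tail is used in \cite[Lemma 4.5]{BGT} to get the doubling inequality. What we add is that the two effects, used at the same point, give the improved bound at once, even before $u$ is known to be positive. The second step is the familiar Omori-Yau penalization, applied to $\ln u$. Section \ref{secrep} is a condensed version of convexity arguments from \cite{BGT}, included so that no result of that paper has to be assumed.

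\medskip

Section \ref{secpre} fixes the notion of supersolution. Section \ref{secrep} contains the representation formula and the construction of $\gamma$, and Section \ref{secLiouville} the Liouville theorem.

\section{Preliminaries}\label{secpre}

As in \cite{BGT}, a function $u\in L^1_{loc}(\R^N)$ is \emph{admissible} if $u(y)/(1+|y|^{1+2s})$ is integrable on every line. Let $\mu\geq0$ and $p\in\R$; if $p\leq0$, supersolutions are understood to be positive.

\begin{defi}
An admissible, lower semicontinuous $u:\R^N\to[0,+\infty)$ is a viscosity supersolution of $\I u+\mu u^p=0$ if the following holds. Whenever $\varphi\in C^2(\overline B_\delta(x_0))$ satisfies $\varphi\leq u$ in $B_\delta(x_0)$ and $\varphi(x_0)=u(x_0)$, the function $\psi$ equal to $\varphi$ in $B_\delta(x_0)$ and to $u$ elsewhere satisfies $\I\psi(x_0)+\mu u(x_0)^p\leq0$.
\end{defi}

It is clear from \eqref{linear} that
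\begin{equation}\label{mono}
\phi\leq\psi\ \text{ in }\R^N,\quad \phi(x_0)=\psi(x_0)\qquad\Longrightarrow\qquad \I\phi(x_0)\leq\I\psi(x_0).
\end{equation}
In particular, bounded classical supersolutions are viscosity supersolutions. We say that $\phi$ \emph{touches $u$ from below at $x_0$} if $\phi$ is a bounded Borel function, of class $C^2$ near $x_0$, with $\phi\leq u$ in $\R^N$ and $\phi(x_0)=u(x_0)$. For a supersolution $u$, \eqref{mono} then gives
\begin{equation}\label{touch}
\I\phi(x_0)+\mu u(x_0)^p\leq0.
\end{equation}
Finally, for $M,\lambda>0$ and $z\in\R^N$, the function $Mu(z+\lambda x)$ is again a supersolution, with $\mu$ replaced by $\mu M^{1-p}\lambda^{2s}$.

\section{Representation formula}\label{secrep}

For $x\neq0$ let $\hat x=x/|x|$, and let $x^\perp$, $\xi^*$ denote unit vectors with $\langle\hat x,x^\perp\rangle=0$ and $\langle\hat x,\xi^*\rangle=1/\sqrt N$. The integral \eqref{linear} is allowed to take the value $+\infty$.

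\begin{teo}\label{rep}
Let $g:(0,+\infty)\to\R$ be such that $u(x)=g(|x|^2)$ is admissible or bounded from below, and let $x\neq0$.
\begin{itemize}
\item[(i)] If $g$ and $g''$ are convex and $1\leq k\leq N$, then $\I_k^+u(x)=\I_{\hat x}u(x)+(k-1)\I_{x^\perp}u(x)$.
\item[(ii)] If $g''$ is convex, then $\I_N^-u(x)=N\I_{\xi^*}u(x)$.
\item[(iii)] If $g$ is convex and $k<N$, then $\I_k^-u(x)=k\I_{x^\perp}u(x)$.
\end{itemize}
\end{teo}

\begin{proof}
Fix $\tau>0$, $\tau\neq|x|$, and put $a=|x|^2+\tau^2$, $b=2\tau|x|<a$. Then
$$
u(x+\tau\xi)+u(x-\tau\xi)=P(\langle\hat x,\xi\rangle^2),\qquad\text{where }\ P(t)=g(a+b\sqrt t)+g(a-b\sqrt t).
$$
If $g$ is convex, $P$ is nondecreasing in $[0,1]$. If $g''$ is convex, then for the same reason
$$
P'(t)=\frac{b^2}{2}\int_0^1\left[g''(a+rb\sqrt t)+g''(a-rb\sqrt t)\right]dr
$$
is nondecreasing, so $P$ is convex. For any frame the numbers $t_i=\langle\hat x,\xi_i\rangle^2$ have sum at most $1$, and exactly $1$ if $k=N$. Hence, in the three cases respectively,
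$$
\sum_{i=1}^kP(t_i)\leq P(1)+(k-1)P(0),\qquad \sum_{i=1}^NP(t_i)\geq NP(1/N),\qquad \sum_{i=1}^kP(t_i)\geq kP(0).
$$
The first inequality comes from $P(t_i)\leq P(0)+t_i(P(1)-P(0))$, and the second is Jensen's. Equality holds, for all $\tau$ at once, for a frame containing $\hat x$, for a basis in which $\hat x$ has coordinates $(1,\dots,1)/\sqrt N$, and for a frame orthogonal to $x$, respectively. Now subtract $2ku(x)$ and integrate against $\tau^{-1-2s}d\tau$. No smoothness is needed in (iii), since a convex $g$ is locally Lipschitz and so $P(0)-2u(x)=O(\tau^2)$ as $\tau\to0$.
\end{proof}

\subsection{Power-type functions}

For $\beta\geq0$ and $\theta\in[0,1]$ let
\begin{equation}\label{h}
h(\beta,\theta)=\int_0^{+\infty}\frac{(1+2\theta\tau+\tau^2)^{-\beta/2}+(1-2\theta\tau+\tau^2)^{-\beta/2}-2}{\tau^{1+2s}}\,d\tau .
\end{equation}
This is finite unless $\theta=1$ and $\beta\geq1$. The integrand is nondecreasing in $\theta$, because $t^{-\beta/2}$ is convex. Let $\theta_i$ be the cosines of the optimal frame, and $\beta_*$ the limit of integrability:
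$$
(\theta_1,\dots,\theta_k)=(1,0,\dots,0),\ \ \beta_*=1\ \text{ in case (A)};\qquad \theta_i=\tfrac1{\sqrt N},\ \ \beta_*=+\infty\ \text{ in case (B)}.
$$
We define
$$
c(\beta)=\sum_{i=1}^kh(\beta,\theta_i),\qquad 0\leq\beta<\beta_*.
$$
Let $d\geq0$ and $\rho(x)=(d+|x|^2)^{1/2}$. Replacing $\tau$ by $\rho\tau$ in \eqref{linear} gives $\I_\xi\rho^{-\beta}=\rho^{-\beta-2s}h(\beta,|\langle x,\xi\rangle|/\rho)$. Therefore, by Theorem \ref{rep},
\begin{equation}\label{power}
\I\rho^{-\beta}=\rho^{-\beta-2s}\sum_{i=1}^kh\Big(\beta,\theta_i\frac{|x|}{\rho}\Big)\leq c(\beta)\rho^{-\beta-2s}\qquad\text{for }x\neq0,
\end{equation}
with equality if $d=0$. If $d>0$, \eqref{power} also holds at $x=0$, where all frames give the same value.

\begin{lema}\label{exponent}
The function $c$ is continuous in $(0,\beta_*)$ and has exactly one zero $\gamma$ there. Moreover $c<0$ in $(0,\gamma)$.
\end{lema}

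Thus $\I|x|^{-\gamma}=0$ for $x\neq0$. In \cite{BGT} this exponent is called $\bar\gamma$ in case (A) and $\tilde\gamma$ in case (B).

\begin{proof}
By \eqref{h}, $c$ is strictly convex and $c(0)=0$. So it is enough to show that $c(\beta)\to+\infty$ as $\beta\to\beta_*$ and that $c'(0^+)<0$.

The numerator in \eqref{h} is at least $2(1+\tau^2)^{-\beta/2}-2\geq-\min\{\beta\tau^2,2\}$. Hence, with $C$ independent of $\beta$,
$$
c(\beta)\geq\int_{\theta_1/2}^{\theta_1}(1-2\theta_1\tau+\tau^2)^{-\beta/2}\,d\tau-C(1+\beta).
$$
The integral diverges as $\beta\to1$ in case (A), and grows exponentially with $\beta$ in case (B).

Next, by monotone convergence of the difference quotients,
$$
-c'(0^+)=\frac12\sum_{i=1}^k\int_0^{+\infty}\frac{\ln\left((1+\tau^2)^2-4\theta_i^2\tau^2\right)}{\tau^{1+2s}}\,d\tau .
$$
In case (B) the logarithms are positive, as $4\theta_i^2\leq2$. In case (A) the right-hand side is at least $\int_0^{+\infty}\ln|1-\tau^n|\,\tau^{-1-2s}d\tau$, where $n=2$ if $k=1$ and $n=4$ if $k\geq2$, with equality for $k\leq2$. Put $t=\tau^n$ and $\alpha=2s/n<\frac12$. Changing $t$ into $1/t$ for $t>1$ and expanding the logarithm, we get
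\begin{equation}\label{series}
\int_0^{+\infty}\frac{\ln|1-t|}{t^{1+\alpha}}\,dt=\frac1{\alpha^2}+\int_0^1(t^{\alpha}+t^{-\alpha})\ln(1-t)\,\frac{dt}t=\frac1{\alpha^2}-\sum_{j=1}^\infty\frac{2}{j^2-\alpha^2}.
\end{equation}
The last expression is strictly decreasing in $\alpha\in(0,1)$ and vanishes at $\alpha=\frac12$, where the series telescopes to $4$. It is therefore positive for $\alpha<\frac12$.
\end{proof}

\section{Liouville-type results for $\I_k^+$ and $\I_N^-$}\label{secLiouville}

\begin{teo}\label{main}
Let $\I$ be as in {\rm(A)} or {\rm(B)}, and let $\gamma$ be given by Lemma \ref{exponent}. Equation \eqref{eq} admits a nonnegative viscosity supersolution $u\not\equiv0$ if and only if
$$
p>p_*:=1+\frac{2s}{\gamma}.
$$
\end{teo}

Existence is obtained with the same profile as for the Laplacian.

\begin{prop}\label{existence}
If $p>p_*$, then \eqref{eq} has a smooth, bounded, positive supersolution.
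\end{prop}

\begin{proof}
Let $\beta=\frac{2s}{p-1}\in(0,\gamma)$, so that $c(\beta)<0$ and $\beta+2s=\beta p$. By \eqref{power}, the function $u(x)=|c(\beta)|^{1/(p-1)}(1+|x|^2)^{-\beta/2}$ satisfies $\I u\leq-u^p$ in $\R^N$.
\end{proof}

For the converse we need to know that the singularity of $|x|^{-\beta}$ can be replaced by a large constant, uniformly in $\beta$. The Taylor polynomial used in case (B) is taken from the proof of \cite[Lemma 4.12]{BGT}.

\begin{lema}\label{barrier}
There is $K\geq1$ such that, for every $\beta\in(0,\gamma]$, the function
$$
w_\beta(x)=\begin{cases}K&\text{if }|x|\leq1\\ |x|^{-\beta}&\text{if }|x|>1\end{cases}
$$
satisfies $\I w_\beta(x)\geq c(\beta)|x|^{-\beta-2s}$ for $|x|\geq2$.
\end{lema}

\begin{proof}
(A). Use a frame containing $\hat x$. Of its $k$ lines through $x$, only the radial one meets $\overline B_1$, so
$$
\I w_\beta(x)-c(\beta)|x|^{-\beta-2s}\geq\int_{-1}^1\frac{K-|t|^{-\beta}}{(|x|-t)^{1+2s}}\,dt .
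$$
On $[-1,1]$ the denominator varies by a factor at most $3^{1+2s}\leq27$, and $|t|^{-\beta}$ has mean $\frac1{1-\beta}$. Hence $K=\frac{27}{1-\gamma}$ makes the integral nonnegative.

(B). Let $g(t)=t^{-\beta/2}$ for $t\geq1$, continued to $[0,1]$ by its cubic Taylor polynomial at $t=1$. Then $g''$ is continued by its tangent line, so it is convex. Choose $K$ larger than all these polynomials on $[0,1]$, for $\beta\in(0,\gamma]$. Then $v(x)=g(|x|^2)\leq w_\beta(x)$, with equality for $|x|>1$. By \eqref{mono} and Theorem \ref{rep},
$$
\I w_\beta(x)\geq\I v(x)=N\I_{\xi^*}v(x)=c(\beta)|x|^{-\beta-2s},
$$
because the line $x+\R\xi^*$ stays at distance $|x|\sqrt{1-1/N}>1$ from the origin.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
In view of Proposition \ref{existence}, we assume that $u\not\equiv0$ is a nonnegative supersolution with $p\leq p_*$, and look for a contradiction. By lower semicontinuity, $u$ is bounded away from zero in some ball. After translating and rescaling we may thus suppose that $u\geq K$ in $\overline B_2$, and that \eqref{touch} holds for some $\mu>0$. Since $u^p\geq u(0)^{p-p_*}u^{p_*}$ wherever $u\leq u(0)$, we have, with a smaller $\mu>0$,
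\begin{equation}\label{contact}
\I\phi(x_0)+\mu u(x_0)^{p_*}\leq0\qquad\text{if $\phi$ touches $u$ from below at $x_0$ and $u(x_0)\leq u(0)$.}
\end{equation}
By Lemma \ref{exponent} we can fix $\beta\in(0,\gamma)$ so close to $\gamma$ that
\begin{equation}\label{choice}
3^q|c(\beta)|<\min\left\{\mu,\tfrac14\right\},\qquad\text{where }\ q=1+\frac{2s}\beta>p_*.
\end{equation}

\medskip
\noindent\textbf{1. Contact with a power.} We claim that $u\geq w_\beta$ in $\R^N$. Otherwise, since $w_\beta-u$ is upper semicontinuous and $w_\beta-u\leq w_\beta\to0$ at infinity, it attains a positive maximum $2\sigma$ at some point $x_0$. Necessarily $|x_0|>2$. Setting $m=u(x_0)\geq0$ and $R=\sigma^{-1/\beta}$, we have
$$
m+2\sigma=|x_0|^{-\beta}<1,\qquad |x_0|<R.
$$
Let $\chi$ be the characteristic function of $\{|x|\geq R\}$. On this set $w_\beta\leq\sigma$ and $u\geq0$, so
$$
\phi=w_\beta-2\sigma+\sigma\chi
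$$
touches $u$ from below at $x_0$. In every direction $\xi$,
$$
\sigma\,\I_\xi\chi(x_0)\geq2\sigma\int_{2R}^{+\infty}\frac{d\tau}{\tau^{1+2s}}\geq\frac{\sigma R^{-2s}}4=\frac{\sigma^q}4 .
$$
Together with Lemma \ref{barrier}, this yields
\begin{equation}\label{gain}
\I\phi(x_0)\geq c(\beta)(m+2\sigma)^q+\frac{\sigma^q}{4}.
\end{equation}
As $m<1\leq u(0)$, we may use \eqref{contact} and $m^q\leq m^{p_*}$ to get
$$
\mu m^q+\frac{\sigma^q}4\leq|c(\beta)|(m+2\sigma)^q\leq3^q|c(\beta)|\max\{m,\sigma\}^q .
$$
This contradicts \eqref{choice} and proves the claim.

\medskip
\noindent\textbf{2. Contact with a Gaussian.} For $\varepsilon>0$ let $G(x)=e^{-\varepsilon|x|^2}$. From $G(x+\tau\xi)+G(x-\tau\xi)\geq2e^{-\varepsilon\tau^2}G(x)$ we obtain
$$
\I G\geq-\Lambda\varepsilon^sG\quad\text{in }\R^N,\qquad\text{where }\ \Lambda=2k\int_0^{+\infty}\frac{1-e^{-\tau^2}}{\tau^{1+2s}}\,d\tau .
$$
By Step 1, the lower semicontinuous function $u/G$ is positive and tends to $+\infty$ at infinity. At a minimum point $x_\varepsilon$ of $u/G$, a positive multiple of $G$ touches $u$ from below. Let $m_\varepsilon=u(x_\varepsilon)>0$. Minimality, and then \eqref{contact}, give
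$$
m_\varepsilon e^{\varepsilon|x_\varepsilon|^2}\leq u(0),\qquad \mu\, m_\varepsilon^{2s/\gamma}\leq\Lambda\varepsilon^s .
$$
The second inequality says that $\varepsilon\geq\kappa m_\varepsilon^{2/\gamma}$, with $\kappa=(\mu/\Lambda)^{1/s}$. In particular $m_\varepsilon\to0$ as $\varepsilon\to0$, and Step 1 gives $|x_\varepsilon|\geq m_\varepsilon^{-1/\beta}$ for small $\varepsilon$. The first inequality now implies
$$
u(0)\geq m_\varepsilon\exp\Big(\kappa\, m_\varepsilon^{\frac2\gamma-\frac2\beta}\Big).
$$
Since $\beta<\gamma$, the right-hand side tends to $+\infty$ as $\varepsilon\to0$, a contradiction.
\end{proof}

\begin{remark}
Step 1 also settles the maximal operator left out of (A), namely $\I_1^+$ with $s\geq\frac12$. In this case supersolutions of $\I_1^+u=0$ that are bounded from below are constant \cite[Theorem 4.1(i)]{BGT}. Indeed, \eqref{series} with $\alpha=s$ gives $c'(0^+)\geq0$, so $c>0$ in $(0,1)$, and the proof of Lemma \ref{barrier} works for all $\beta\in(0,\frac12]$ with $K=54$. A nonconstant supersolution can be normalized so that $\inf u=0$ and $u\geq K$ in $\overline B_2$. The right-hand side of \eqref{gain} is now positive, against \eqref{touch} with $\mu=0$. Hence $u\geq w_\beta$ for all $\beta\in(0,\frac12]$, and letting $\beta\to0$ we reach the contradiction $u\geq1$.
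\end{remark}

\end{document}
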